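\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Permutation groups and single orbits of colourings]{Finite permutation groups and single orbits of colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite permutation group we determine, up to an absolute constant factor, the number of colours needed for the group to be the full symmetry group of a single orbit of colourings. The only obstruction is a diagonally acting alternating subgroup whose odd permutations are missing. This carries the theorem of Babai, Cameron and Spiga on primitive groups over to arbitrary permutation groups, with colourings in place of subsets. It also solves, up to a constant factor, the problem of Horv\'ath, Makay, P\"oschel and Waldhauser on invariance groups of finite functions. Subsets do not suffice: the group of a vertex-transitive hypergraph on $n$ vertices can require $\Omega(n/\sqrt{\log n})$ edge orbits.
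\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A hypergraph is \textit{edge-transitive} if its edges form one orbit under its automorphism group. Answering a question of Klin, Babai and Cameron~\cite{BC} proved that a primitive group of large degree is the automorphism group of an edge-transitive hypergraph unless it is the alternating group. Spiga~\cite{Spiga} then showed that the other exceptions have degree at most $10$. So for primitive groups one orbit of subsets is almost always as good as all of them, and the only serious obstruction is alternating. In this paper we prove forms of both statements for \textit{all} finite permutation groups.

An \textit{$r$-colouring} of a finite set $\Omega$ is a map $c$ from $\Omega$ to a fixed set of size $r$. Thus $2$-colourings are subsets. Permutations act by $c^g(\omega^g)=c(\omega)$. For $G\leq\Sym(\Omega)$, let $\Aut(c^G)$ be the group of permutations that preserve the orbit $c^G$ and each orbit of $G$ on $\Omega$. The second requirement is empty for transitive groups, and the trivial group shows that it cannot be dropped in general.

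We say that $G$ is \textit{closed over $r$ colours} if it contains every permutation preserving each of its orbits on $r$-colourings. The automorphism group of a hypergraph is closed over $2$ colours. In general, the groups closed over $r$ colours are the invariance groups of functions whose variables range over an $r$-element set. Horv\'ath, Makay, P\"oschel and Waldhauser~\cite[Problem~2.1]{HMPW} asked for a description of these groups, and gave one when $r$ is within about $\log_2|\Omega|$ of $|\Omega|$. For the case $r=2$ see also~\cite{DVS,Seress}.

We write $G[X]$ for the subgroup of $G$ fixing every point outside $X$.

\begin{definition}
A \textit{grid} of $G$ is a non-empty subset $X$ of $\Omega$, identified with a product $\Delta\times A$ with $|\Delta|\geq3$, such that $\Alt(\Delta)\leq G$. Here $\Sym(\Delta)$ acts on the first coordinate and fixes $\Omega\setminus X$ pointwise. The sets $\{\delta\}\times A$ are the \textit{columns} of the grid, and $|\Delta|$ is its \textit{width}. The grid is \textit{chiral} if $\Sym(\Delta)\nleq G$.

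Let $s(G)$ be the least positive integer $r$ such that, for every chiral grid and every column $C$ of it, the number of orbits of $G[C]$ on the $r$-colourings of $C$ is at least the width of the grid.
\end{definition}

For instance, $s(\Alt(n))=n$ for $n\geq 3$.

\begin{theorem}\label{thrm:main}
Let $G$ be any finite permutation group and let $r\geq2$. Consider the following statements.
\begin{description}
\item[(a)] $G=\Aut(c^G)$ for some $r$-colouring $c$.
\item[(b)] $G$ is closed over $r$ colours.
\item[(c)] $s(G)\leq r$.
\end{description}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies \textup{(c)}. Conversely, \textup{(c)} implies that $G=\Aut(c^G)$ for some $2^{52}r$-colouring $c$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be a finite permutation group.
\begin{description}
\item[(i)] If $G$ is the automorphism group of a hypergraph, then $G=\Aut(c^G)$ for some $2^{53}$-colouring $c$.
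\item[(ii)] If $G$ has no subgroup isomorphic to $\Alt(d+1)$, where $d\geq2$, then $G=\Aut(c^G)$ for some $2^{52}d$-colouring $c$.
\item[(iii)] If $G$ is transitive and closed over $r\geq 2$ colours, and $q>2^{53}r$, then the imprimitive wreath product $\Sym(q)\wr G$ is the automorphism group of an edge-transitive hypergraph.
\end{description}
\end{corollary}

So every vertex-transitive hypergraph has the same group as an edge-transitive one on the same vertices, provided that an edge may contain a vertex boundedly many times. Similarly, if a transitive group is the symmetry group of a polynomial of degree less than $r$ in each variable, then it is the symmetry group of the orbit sum of one monomial with exponents less than $2^{52}r$.

Theorem~\ref{thrm:main} is not an exact criterion, and we have not optimised the constant. Some increase in the number of colours is necessary, however, and without it the number of orbits needed can be almost linear in the degree.

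\begin{theorem}\label{thrm:lower}
\leavevmode
\begin{description}
\item[(i)] For every $r\geq2$ there is a transitive group $G$, closed over $r$ colours, such that $G\neq\Aut(c^G)$ for every $(2r-1)$-colouring $c$.
\item[(ii)] For every $d\geq5$ there is a vertex-transitive hypergraph on $n=6\cdot2^d$ vertices such that every hypergraph with the same vertices and the same automorphism group has at least $\binom{d}{\lfloor d/2\rfloor}=\Omega(n/\sqrt{\log n})$ edge orbits.
\end{description}
\end{theorem}

The proofs in~\cite{BC,Spiga} count the maximal overgroups of a primitive group and then choose a random subset. Our colouring is instead constructed directly. We show in Section~\ref{atoms} that the large alternating composition factors of small support give a nested family of grids. In Section~\ref{fixing} we show that a few labels destroy all other symmetry, both in $G$ and in its unknown overgroup $\Aut(c^G)$. In Section~\ref{perfect} we colour the grids from the inside out, with no loss accumulating from one layer to the next.

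Two ideas come from work on distinguishing numbers. One is to follow linked alternating factors along a chain of block systems, as Duyan, Halasi and Mar\'oti do in~\cite{DHM}. The other is to use inequivalent colourings of a block as colours for the next level, as in Chan's treatment of wreath products~\cite{Chan}.

\subsection{Results on primitive groups}
The Classification of the Finite Simple Groups enters only through the following facts.

\begin{theorem}\label{quoted}
Let $P$ be a primitive group of degree $d$ not containing $\Alt(d)$.
\begin{description}
\item[(i)] \textup{(Seress~\cite{Seress})} If $d>32$, then some subset has trivial stabiliser in $P$.
\item[(ii)] \textup{(Spiga~\cite{Spiga})} If $d>10$, then $P=\Aut(S^P)$ for some subset $S$.
\item[(iii)] \textup{(Mar\'oti~\cite{Maroti})} $|P|<50\,d^{\sqrt d}$.
\end{description}
\end{theorem}

\subsection{Notation}
We write $G_X$ for the setwise stabiliser of $X$, and $G^X$ for the group that $G_X$ induces on $X$. We regard $G[X]$ also as a subgroup of $G^X$. The \textit{support} of a group is the set of points that it moves. A \textit{block} is a set $X$ such that each $X^g$ is equal to or disjoint from $X$; it may meet several orbits. If $X$ is a block, then $G[X]$ is a direct factor of its normal closure, and hence is subnormal in $G$.

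A \textit{tree} on a finite set is a chain of distinct partitions, its \textit{levels}, each having parts of equal size and the coarsest having one part. The parts are the \textit{vertices}, and those of the finest level are the \textit{leaves}. For a vertex $v$ that is not a leaf, $\Delta_v$ is the set of its children and $w_v$ is the number of points in one child.

\section{Basic lemmas}\label{basic}

If $L\leq K$ and $c^K=c^L$, then $K=K_cL$. We use the following consequences of such a factorisation throughout, usually without comment.

\begin{lemma}\label{factor}
Let $K=HL$, with $H,L\leq K$. If $H$ fixes an element $\xi$ of a $K$-set, then $\xi^K=\xi^L$. If $H\leq E\leq K$, then $E=H(E\cap L)$.\qed
\end{lemma}

Let $L$ be transitive on $O$, and let $\{x\}=B_0\subsetneq\dots\subsetneq B_h=O$ be blocks. The \textit{parity colouring} of this chain gives $x$ a colour of its own, and gives each other point $y$ the parity of the least $i$ with $y\in B_i$. The next argument is the usual way of recovering a cotree from its cograph.

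\begin{lemma}\label{parity}
Suppose that $K=HL$ acts on $O$ and that $H$ preserves the parity colouring. Then $K$ preserves each block system $B_i^L$.
\end{lemma}
\begin{proof}
For $y\neq z$, let $d(y,z)$ be the least $i$ such that a translate of $B_i$ contains $y$ and $z$. The group $K_x=HL_x$ preserves the parity of $d(x,\cdot)$. Since $K=K_xL$ and $L$ is transitive, $K$ preserves the parity of $d$. Inside a translate of $B_i$, the translates of $B_{i-1}$ are the connected components of the graph formed by the pairs with $d\not\equiv i\pmod2$. Now use downward induction on $i$.
\end{proof}

Labels for all vertices of a tree can be stored at its leaves.

\begin{lemma}\label{storage}
Suppose that a map $\ell_v:\Delta_v\to\{1,\dots,32w_v\}$ is given for each non-leaf vertex $v$ of a tree. Then each leaf $B$ can be given a label in $\{1,\dots,48|B|\}^6$ in such a way that, for every $v$, each label-preserving automorphism of the tree that fixes $v$ preserves $\ell_v$.
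\end{lemma}
\begin{proof}
Put $q_v=\lceil6\sqrt{w_v}\rceil\leq7\sqrt{w_v}$, and write the values of $\ell_v$ with two digits in base $q_v$. For each of the two digits and each $i\in\{1,2,3\}$, we define an integer function $S$ on the vertices with $S(v)=\sum_{u\in\Delta_v}S(u)$. At the root put $S(v)=24|v|$. Suppose that $S(v)$ is defined, and let $\mu=S(v)/|\Delta_v|$.

If $|\Delta_v|=2$, give the children the values $\lfloor\mu\rfloor-1$ and $\lceil\mu\rceil+1$. Otherwise, go through the children other than the $i$th. Give each a value congruent to its digit modulo $q_v$, chosen so that the sum of the first $j$ values is within $q_v/2$ of $j\mu$ for every $j$. Give the remainder to the $i$th child.

In both cases $|S(u)-\mu|\leq q_v$ for all $u\in\Delta_v$, so $S(u)/|u|$ differs from $S(v)/|v|$ by at most $7/\sqrt{|u|}$. As $7\sum_{j\geq0}2^{-j/2}<24$, every leaf satisfies $0<S(B)<48|B|$. Label $B$ by its six values.

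A label-preserving automorphism preserves all six functions. If it fixes $v$ and $|\Delta_v|=2$, then it fixes both children. If $|\Delta_v|\geq3$, then each digit of $\ell_v(u)$ is the residue of at least two of the three corresponding values $S(u)$, and so is preserved.
\end{proof}

\begin{lemma}\label{easy}
In Theorem~$\ref{thrm:main}$, \textup{(a)} implies \textup{(b)} and \textup{(b)} implies \textup{(c)}.
\end{lemma}
\begin{proof}
A permutation preserving each $G$-orbit on $r$-colourings preserves $c^G$ and, as $r\geq2$, each $G$-orbit on points. So (a) implies (b).

Assume (b), and let $C$ be a column of a grid $\Delta\times A$ such that $G[C]$ has fewer than $|\Delta|$ orbits on the $r$-colourings of $C$. The subgroup $G_0=G[C]\wr\Alt(\Delta)$ of $G$ has index $2$ in $G_1=G[C]\wr\Sym(\Delta)$. Every $r$-colouring of $\Omega$ has a $G_0$-translate in which two columns are coloured identically, and this translate is fixed by a transposition of $\Delta$. Hence $G_0$ and $G_1$ have the same orbits on $r$-colourings. Therefore $G_1\leq G$, and the grid is not chiral.
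\end{proof}

\section{Atoms and grids}\label{atoms}

Let $L$ be a finite permutation group. An \textit{atom} of $L$ of \textit{degree} $m$ is a subnormal subgroup $J$ having a unique maximal normal subgroup $J^\circ$, with $J/J^\circ\cong\Alt(m)$ and $m\geq33$. The atom is \textit{tight} if its support has fewer than $m^2/16$ points.

An atom is perfect, and its proper subnormal subgroups lie in $J^\circ$. Each non-trivial quotient of $J$ maps onto $\Alt(m)$, so $J$ acts trivially on any set with fewer than $m$ elements. We denote by $\Delta_J$ the set of the $m$ subgroups of index $m$ in $J/J^\circ$. The normaliser of $J$ acts on $\Delta_J$ by conjugation, and $J$ induces $\Alt(\Delta_J)$.

The next lemma goes back to Wielandt~\cite{Wielandt}; we include the short proof.

\begin{lemma}\label{wielandt}
Let $J$ be an atom and let $U$ be a subnormal subgroup of $L$.
\begin{description}
\item[(i)] If $J\nleq U$, then $[J,U]\leq J^\circ$. In particular, $U$ normalises $J$ and acts trivially on $\Delta_J$.
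\item[(ii)] If $J$ and $U$ stabilise a subset $Z$ of some $L$-set and $1\neq J^Z\leq U^Z$, then $J\leq U$.
\end{description}
\end{lemma}
\begin{proof}
Suppose that two subnormal subgroups of a group $S$ map onto the same perfect quotient of $S$. Then so does their intersection. Indeed, let $(A_i)$ and $(B_j)$ be subnormal chains descending from $S$ to the two subgroups, and use induction on $i+j$ together with
\[
[A_{i+1}\cap B_j,A_i\cap B_{j+1}]\leq A_{i+1}\cap B_{j+1}.
\]

(i) In a subnormal chain from $U$ to $L$, let $N$ be the largest term not containing $J$. Then $J$ normalises $N$ and $J\cap N\leq J^\circ$. For $g\in N$, both $J$ and $J^g$ are subnormal in $JN$ and map onto $JN/J^\circ N\cong J/J^\circ$. Hence $J\cap J^g$ is subnormal in $J$ and is not contained in $J^\circ$, so $J^g=J$. Thus $[J,U]\leq J\cap N\leq J^\circ$.

(ii) The kernel of $J$ on $Z$ lies in $J^\circ$. If $J\nleq U$, then (i) gives $[J^Z,J^Z]\leq[J^Z,U^Z]\leq(J^\circ)^Z\neq J^Z$, although $J$ is perfect.
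\end{proof}

\begin{lemma}\label{grid}
Let $J$ be a tight atom of degree $m$ with support $X$. Then $X$ can be identified with $\Delta_J\times A$, where $16|A|<m$, in such a way that $\Alt(\Delta_J)\leq J$ and the projection $X\to\Delta_J$ commutes with the normaliser of $J$.
\end{lemma}
\begin{proof}
On a system of maximal blocks in a non-trivial orbit, $J$ induces a primitive group of some degree $d<m^2/16$. Its order is at least $m!/2>50(m/4)^{m/2}>50d^{\sqrt d}$. By Theorem~\ref{quoted}(iii) this perfect group is $\Alt(d)$, and so $d=m$. Hence, for $x\in X$, the stabiliser $J_x$ fixes an element of $\Delta_J$. It fixes only one, because $|X|<m(m-1)$. This defines a map $X\to\Delta_J$ commuting with the normaliser of $J$. We call its fibres columns; they have a common size $a<m/16$.

Call a subgroup of $J$ \textit{straight} if each of its elements acts trivially on every column that it fixes. Let $S_1,S_2$ be straight, and suppose that $S_i$ has just one non-trivial orbit $\Gamma_i$ on $\Delta_J$, with $|\Gamma_1\cap\Gamma_2|=1$. Use $S_i$ to identify the columns in $\Gamma_i$ with the common column. Both groups then act on the first coordinate only, so $\langle S_1,S_2\rangle$ is straight.

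Choose an odd prime $p$ with $a<p\leq3a$. Every $p$-cycle on $\Delta_J$ is induced by a $p$-element of $J$, and this element generates a straight subgroup because $p>a$. The commutator of two $p$-cycles with exactly one common point is a $3$-cycle. By conjugation, $J$ has a straight subgroup inducing $\Alt(\Gamma)$ for every $3$-subset $\Gamma$ of $\Delta_J$. Joining such subgroups as above gives the same conclusion for all odd $|\Gamma|$. Passing to a subgroup gives it for $|\Gamma|=4$, and joining again gives it for all even $|\Gamma|\geq4$. The case $\Gamma=\Delta_J$ provides the identification.
\end{proof}

\begin{lemma}\label{nested}
Let $J$ and $I$ be distinct tight atoms, of degrees $m\geq m'$, whose supports meet. Then the support of $I$ lies in one column of $J$.
\end{lemma}
\begin{proof}
If $I\nleq J$, then $J$ stabilises each column of $I$, by Lemma~\ref{wielandt}(i). These columns have fewer than $m$ points, so $J$ fixes the support of $I$ pointwise, a contradiction. Hence $I\leq J^\circ$, and $I$ stabilises each column of $J$.

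Suppose that $I$ acts non-trivially on two columns. If $t\in\Alt(\Delta_J)$ fixes one of them, then $I$ and $I^t$ induce the same group on it, so $I^t=I$ by Lemma~\ref{wielandt}(ii). These elements $t$ generate $\Alt(\Delta_J)$. Therefore $I$ acts non-trivially on all $m$ columns and moves at least $mm'$ points, contrary to tightness.
\end{proof}

\section{Fixing the parts of a partition}\label{fixing}

In the following proposition, the labelling is chosen before the overgroup $K$.

\begin{proposition}\label{prop:fix}
Let $L\leq\Sym(X)$, and let $\Sigma$ be an $L$-invariant partition of $X$ such that the support of each tight atom of $L$ lies in a member of $\Sigma$. For $B\in\Sigma$, let $F_B\leq L[B]$ be normal in $L_B$. Then there is a labelling $z$ of $\Sigma$, with
\[
z(B)\in\{1,2,3\}\times\{1,\dots,48|B|\}^6,
\]
having the following property. Suppose that a group $K=HL\leq\Sym(X)$ preserves each $L$-orbit on $\Sigma$, that $K^B=L^B$ and $H^B\leq F_B$ for all $B\in\Sigma$, and that $H$ preserves $z$. Then $H$ fixes every member of $\Sigma$.
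\end{proposition}

\begin{proof}
\textit{Step 1: the labelling.} For each $L$-orbit on $\Sigma$, choose an unrefinable chain of block systems. This gives a tree whose leaves are the members of the orbit. Its levels are $L$-orbits, and each $L_v$ is primitive on $\Delta_v$. Let $D_v$ be the kernel of $L$ on the level of $v$.

Call a non-leaf vertex $v$ \textit{large} if $|\Delta_v|>32w_v$ and $L_v$ induces at least $\Alt(\Delta_v)$. Call it \textit{active} if it is large and $D_v$ also induces at least $\Alt(\Delta_v)$. For active $v$, let $J(v)$ be minimal among the subnormal subgroups of $D_v$ that induce $\Alt(\Delta_v)$. By minimality, $J(v)$ is an atom, and $J(v)^\circ$ is its kernel on $\Delta_v$. By Lemma~\ref{wielandt}(ii), it is the only atom fixing $v$ and inducing $\Alt(\Delta_v)$. Hence $L_v$ normalises $J(v)$, and taking point stabilisers identifies the $L_v$-sets $\Delta_v$ and $\Delta_{J(v)}$. For an atom $J$, let $V(J)$ be the set of active vertices $v$, in all the trees, with $J(v)=J$.

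We define maps $\ell_v:\Delta_v\to\{1,\dots,32w_v\}$ as follows.
\begin{itemize}
\item If $|\Delta_v|\leq32w_v$, let $\ell_v$ be injective.
\item If $|\Delta_v|>32w_v$ and $v$ is not large, let $\ell_v$ record membership of the two subsets given by Theorem~\ref{quoted}(i),(ii) for $L_v^{\Delta_v}$.
\item If $v$ is large but not active, give the value $1$ to exactly one child.
\item For each atom $J$, of degree $m$, fix $\delta_J\in\Delta_J$. For $v\in V(J)$, give the value $1$ to $\delta_J$ and to no other child. If $16\sum_{v\in V(J)}w_v\geq m$, then $\prod_{v\in V(J)}(32w_v-1)\geq m$. In this case choose the other values so that the maps $\ell_v$, $v\in V(J)$, together separate the elements of $\Delta_J$.
\end{itemize}
Let $z$ consist of a parity colouring of each tree and the labels given by Lemma~\ref{storage}.

\smallskip
\textit{Step 2: critical vertices.} Let $K$ and $H$ be as in the statement. By Lemma~\ref{parity}, $K$ preserves each tree. So $H$ preserves $\ell_v$ whenever it fixes $v$. Call $v$ \textit{critical} if $H$ fixes every vertex on the level of $v$ but moves a child of $v$. We must show that there is no critical vertex.

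We claim that a critical vertex $v$ is active. Clearly $\ell_v$ is not injective. Suppose that $v$ is not large. Since $K_v=HL_v$, the subset from Theorem~\ref{quoted}(ii) gives $K_v^{\Delta_v}=L_v^{\Delta_v}$. The subset from Theorem~\ref{quoted}(i) then gives $H^{\Delta_v}=1$, a contradiction. So $v$ is large, and $H$ fixes a child of $v$. The kernel of $K$ on the level of $v$ is $HD_v$. It induces a non-trivial normal subgroup of $K_v^{\Delta_v}$, and so is transitive on $\Delta_v$. By Lemma~\ref{factor}, $D_v$ is transitive on $\Delta_v$ too. As $D_v$ is normal in $L_v$, the claim follows.

Suppose that critical vertices exist. Choose one, $v$, with $m=|\Delta_v|$ maximal, and put $J=J(v)$. In any tree, the highest level on which $H$ moves a vertex contains the children of some critical vertex $u$, and $w_u<|\Delta_u|\leq m$. Therefore
\begin{equation}\label{eq:big}
H\text{ fixes every vertex having at least }m\text{ points.}
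\end{equation}

\smallskip
\textit{Step 3: the support of $J$.} Call $u$ a \textit{$J$-vertex} if $J$ fixes every vertex on the level of $u$ but acts non-trivially on the children of $u$, or on the points of $u$ if $u$ is a leaf. Every member of $V(J)$ is a $J$-vertex. We show that every $J$-vertex $u$ is critical and lies in $V(J)$.

We have $|u|\geq m$. By~\eqref{eq:big}, the kernel $E$ of $K$ on the levels of $u$ and $v$ contains $H$. It also contains $J$, so it is transitive on $\Delta_v$. If $u$ is not a leaf, let $Z$ be the kernel of $E$ on $\Delta_u$. If $u$ is a leaf, let $Z$ consist of the elements of $E$ that act on $u$ as an element of $F_u$. In both cases $Z$ is normal in $E$; for a leaf this uses $K^u=L^u$. Hence $Z\cap L$ is subnormal in $L$.

Moreover, $J\nleq Z$. This is clear unless $u$ is a leaf. In that case $J\leq Z$ would give $J\leq F_u$ by Lemma~\ref{wielandt}(ii), whereas $J$ moves members of $\Sigma$. By Lemma~\ref{wielandt}(i), $Z\cap L$ acts trivially on $\Delta_v$.

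If $H\leq Z$, then $Z=H(Z\cap L)$ induces $H^{\Delta_v}$ on $\Delta_v$. This is a non-trivial group with a fixed point, so it cannot be normal in the transitive group $E^{\Delta_v}$. Hence $H\nleq Z$. Since $H^B\leq F_B$ for every leaf $B$, the vertex $u$ is not a leaf, and it is critical. By Step~2 it is active. Now $J$ induces a non-trivial perfect subnormal subgroup of $D_u^{\Delta_u}$, which must be $\Alt(\Delta_u)$. Thus $u\in V(J)$. In particular, $|\Delta_u|=m$ and $w_u<m$.

Each tree in which $J$ moves a point contains a $J$-vertex $u$. Any vertex on the level of $u$ that is not a $J$-vertex is fixed pointwise by $J$, because its children are $J$-invariant and have fewer than $m$ points. Therefore the support of $J$ is the disjoint union of the members of $V(J)$, and it has $m\sum_{u\in V(J)}w_u$ points.

\smallskip
\textit{Step 4: the contradiction.} The atom $J$ moves members of $\Sigma$, so it is not tight. Hence $16\sum_{u\in V(J)}w_u\geq m$, and the maps $\ell_u$, $u\in V(J)$, together separate the elements of $\Delta_J$.

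Let $u\in V(J)$ and let $E$ be as in Step~3. The pairs $(\delta,\delta)\in\Delta_v\times\Delta_u$, for $\delta\in\Delta_J$, form an orbit of $E\cap L$, and $H$ fixes $(\delta_J,\delta_J)$. By Lemma~\ref{factor} they form an orbit of $E$. So each $h\in H$ induces one and the same permutation of $\Delta_J$ at all the vertices $u\in V(J)$. This permutation preserves every $\ell_u$ and is therefore trivial. This contradicts the choice of $v$.
\end{proof}

\section{Perfect colourings}\label{perfect}

In this section $G\leq\Sym(\Omega)$ satisfies $s(G)\leq r$. A \textit{cell} is a singleton or the support of a tight atom of $G$. Let $\mathcal L$ consist of the cells and the columns of the tight atoms. By Lemma~\ref{nested}, any two members of the $G$-invariant family $\mathcal L$ are nested or disjoint. In particular, they are blocks. Let $W$ be the group of all permutations of $\Omega$ preserving each $G$-orbit on $\mathcal L$.

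For a cell $B$, call a group $K$ \textit{admissible on $B$} if $G^B\leq K\leq W^B$ and $K^{B'}=G^{B'}$ for every cell $B'\subsetneq B$. The group $G^B$ is admissible.

\begin{definition}
A $2^{50}r$-colouring $y$ of a cell $B$ is \textit{perfect} if its restrictions to the smaller cells in $B$ are perfect, and $K_y\leq G[B]$ for every admissible $K$ with $y^K=y^{G^B}$.
\end{definition}

Every such $K$ then equals $K_yG^B=G^B$. Translates of perfect colourings by elements of $G$ are perfect. Let $M_B$ be the number of $G^B$-orbits of perfect colourings of $B$, and let $N_B$ be the number of $G[B]$-orbits on the $r$-colourings of $B$.

We first explain how labellings of cells become colourings of points. Let $X$ be $\Omega$ or a cell, let $L=G^X$, and let $\Sigma$ be a $W^X$-invariant partition of $X$ into cells. As $X$ is a block, $W^X$ preserves each $L$-orbit on $\Sigma$. In each such orbit choose
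\begin{itemize}
\item a cell $B_0$;
\item representatives $y_1,\dots,y_{M_{B_0}}$ of the $G^{B_0}$-orbits of perfect colourings of $B_0$;
\item for each $B$ in the orbit, an element $\varphi_B\in L$ mapping $B_0$ to $B$.
\end{itemize}
A labelling of $\Sigma$ that uses at most $M_{B_0}$ labels on each orbit now \textit{induces} a colouring of $X$: number the labels, and colour a cell $B$ having label $i$ by $y_i^{\varphi_B}$.

Call a permutation $k$ preserving the $L$-orbits on $\Sigma$ \textit{framed} if, for every $B\in\Sigma$, the permutation $\varphi_Bk\varphi_{B^k}^{-1}$ acts on $B_0$ as an element of $G[B_0]$. The same definition applies to a permutation of a union of members of $\Sigma$. Framed permutations form a group, and a framed permutation fixing $B$ acts on $B$ as an element of $G[B]$.

\begin{lemma}\label{framed}
Let $L\leq K\leq W^X$, with $K^B=G^B$ for all $B\in\Sigma$. If $k\in K$ maps one induced colouring to another, then $k$ is framed and maps the first labelling to the second.
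\end{lemma}
\begin{proof}
Let $B$ have label $i$ in the first labelling, and let $B^k$ have label $j$ in the second. Then $\varphi_Bk\varphi_{B^k}^{-1}$ acts on $B_0$ as an element of $G^{B_0}$ mapping $y_i$ to $y_j$. So $i=j$, and this element lies in $G[B_0]$ because $y_i$ is perfect.
\end{proof}

Now let $X=\Delta\times A$ be the support of a tight atom, as in Lemma~\ref{grid}. Write $\Delta=\{1,\dots,m\}$, $a=|A|$ and $A_i=\{i\}\times A$. Let $\Sigma$ consist of the maximal cells contained in the columns. Thus $\Sigma=\{\{i\}\times B\mid i\in\Delta,\ B\in\Sigma_A\}$ for a partition $\Sigma_A$ of $A$. The columns are the maximal members of $\mathcal L$ properly contained in $X$, so $\Sigma$ is $W^X$-invariant.

Put $X^*=A_1\cup\dots\cup A_a$, and let $\Sigma^*$ be the part of $\Sigma$ lying in $X^*$. For $K\leq W^X$, let $K^*$ be the group induced on $X^*$ by the elements of $K$ that fix each of $A_1,\dots,A_a$. Put $L=G^X$. An element of $L$ fixing $A_i$, where $i\leq a$, can be multiplied by an element of $\Alt(\Delta)$ fixing $i$ so as to fix all of $A_1,\dots,A_a$. Hence $L^*$ induces $G^{A_i}$ on $A_i$. In particular, $(L^*)^B=G^B$ for $B\in\Sigma^*$, and every $K^*$ preserves each $L^*$-orbit on $\Sigma^*$.

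\begin{lemma}\label{local}
The support of each tight atom of $L^*$ lies in a member of $\Sigma^*$.
\end{lemma}
\begin{proof}
Let $I$ be a tight atom of $L^*$, of degree $m'$. It acts non-trivially on some $A_i$, so $m'\leq a$. If it acted non-trivially on all $a$ columns, it would move at least $am'\geq m'^2$ points. So it acts trivially on some $A_j$ with $j\leq a$.

Let $x\in I$. As $I$ is perfect, $x$ is induced by an element $g\in G_X$ that permutes the columns evenly. Multiplying by an element of $\Alt(\Delta)$, we may assume that $g$ fixes every column. Let $t=(i\,j\,k)\in\Alt(\Delta)$. Then $gtg^{-1}t^{-1}$ fixes every column, moves only points of $A_i\cup A_j\cup A_k$, and acts on $A_i$ as $x$ does.

Construct such an element also for $x'\in I$, and conjugate it by an element of $\Alt(\Delta)$ that fixes $i$ and moves $\{j,k\}$ to a disjoint pair. The commutator of the two elements lies in $G[A_i]$ and acts on $A_i$ as $[x,x']$ does. Hence $I^{A_i}\leq G[A_i]$.

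Now $G[A_i]$ is normal in $L^*$, so Lemma~\ref{wielandt}(ii) gives $I\leq G[A_i]$. As $G[A_i]$ is subnormal in $G$, the group $I$ is a tight atom of $G$. Its support is therefore a cell contained in $A_i$.
\end{proof}

\begin{proposition}\label{prop:count}
Every cell $X$ satisfies $M_X\geq2^{50}|X|^7N_X$.
\end{proposition}
\begin{proof}
We use induction on $|X|$. For a singleton, $M_X=2^{50}r$ and $N_X=r$. Otherwise we use the notation above. Choose the cells $B_0$ inside $A_1$, and choose the elements $\varphi$ so that $\varphi_{\{i\}\times B}=\varphi_{\{1\}\times B}t_i$, where $t_i\in\Alt(\Delta)$ maps $1$ to $i$. Then every element of $\Sym(\Delta)$ is framed.

We give each $B\in\Sigma$ a label $(z(B),\nu(B),\theta(B))$ as follows.
\begin{itemize}
\item On $\Sigma^*$, let $z$ be given by Proposition~\ref{prop:fix} for $L^*$, with $F_B=G[B]$. This is possible by Lemma~\ref{local}. On the columns outside $X^*$, copy $z$ from $A_1$.
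\item Choose $\nu(B)\in\{0,\dots,|B|\}$ so that the sum of $\nu$ over the cells of $A_i$ is $i$ for $i\leq a$, and is $0$ for $i>a$.
\item Let $\theta(B)\in\{1,\dots,2^{13}N_B\}$ be arbitrary for now.
\end{itemize}
The number of possible labels for $B$ is at most
\[
3(48|B|)^6\cdot2|B|\cdot2^{13}N_B\leq2^{50}|B|^7N_B\leq M_B.
\]
So each choice of $\theta$ induces a colouring $c_\theta$ of $X$, which is perfect on every smaller cell.

\smallskip
\textit{Claim. Let $K$ be admissible on $X$, and let $H$ be the group of framed elements of $K$ preserving $z$ and $\nu$. If $K=HL$, then every $h\in H$ maps each cell $\{i\}\times B$ of $\Sigma$ to $\{i^h\}\times B$.}

Because of $\nu$, the group $H$ fixes each of $A_1,\dots,A_a$. Hence $K^*=H_1L^*$, where $H_1$ is the group of all framed elements of $K^*$ preserving $z$. By Proposition~\ref{prop:fix}, $H_1$ fixes every member of $\Sigma^*$. This proves the claim for $i\leq a$. For $i>a$ we have $i^h>a$. Choose $t,t'\in\Alt(\Delta)$ fixing $2,\dots,a$, such that $t$ maps $1$ to $i$ and $t'$ maps $i^h$ to $1$. Then $tht'$ induces an element of $H_1$. So it fixes $\{1\}\times B$, and the claim follows.

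\smallskip
Put $P=\prod_{B\in\Sigma_A}N_{\{1\}\times B}$, $\sigma=2^{12}$ and $U=2\sigma P$. The values of $\theta$ on a column form a vector indexed by $\Sigma_A$, and there are at least $U$ possible vectors. If $m\leq P$, we allow only those $\theta$ whose $m$ vectors are distinct. If $m>P$, we allow all $\theta$. In the second case $G[A_1]$ has at most $P<m$ orbits on the $r$-colourings of $A_1$, so $s(G)\leq r$ gives $\Sym(\Delta)\leq G$.

Each allowed $c=c_\theta$ is perfect. Indeed, let $K$ be admissible with $c^K=c^L$. By Lemma~\ref{framed}, $K_c\leq H$, so the claim applies. Let $h\in K_c$, and let $\pi\in\Sym(\Delta)$ permute the columns as $h$ does. Then $\pi^{-1}h$ is framed and fixes every member of $\Sigma$, so it lies in $\prod_{B\in\Sigma}G[B]$. Also $\pi$ preserves the vectors of $\theta$. Hence $\pi=1$ if $m\leq P$, while $\pi\in G[X]$ if $m>P$. In both cases $h\in G[X]$.

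By Lemma~\ref{framed} and the claim with $K=L$, two colourings $c_\theta$ in one $L$-orbit have the same multiset of vectors. Therefore $M_X\geq\binom Um$ if $m\leq P$, and $M_X\geq\binom{U+m-1}m$ if $m>P$. On the other hand, $G[X]$ contains $\Alt(\Delta)$ and $\prod_{B\in\Sigma}G[B]$, so $N_X\leq2\binom{P+m-1}m$.

If $m\leq P$, then
\[
\frac{2M_X}{N_X}\geq\prod_{i=0}^{m-1}\frac{U-i}{P+m-1-i}\geq\sigma^m\geq\binom{\sigma+m-1}{m}.
\]
If $m>P$, then
\[
\frac{2M_X}{N_X}\geq\prod_{i=0}^{m-1}\frac{U+i}{P+i}\geq\prod_{i=0}^{m-1}\frac{\sigma+i}{1+i}=\binom{\sigma+m-1}{m}.
\]
Finally, $m\geq33$ and $|X|\leq m^2$, so Vandermonde's identity gives
\[
\binom{\sigma+m-1}{m}\geq\binom{4095}{14}\binom m{14}\geq\left(\frac{4095\,m}{196}\right)^{14}\geq2^{56}|X|^7.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{lower}

Both examples rest on sign characters that can be detected separately but not together.

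\begin{proof}[Proof of Theorem~$\ref{thrm:lower}$\textup{(i)}]
Put $b=\binom{2r-1}r$. Let $\Gamma=\Sym(r)\wr\Sym(b)\wr\Sym(3)$ act on three large blocks, each made of $b$ small blocks of size $r$. Let $\chi_1,\chi_2,\chi_3$ be the products of the signs of the components in $\Sym(r)$, $\Sym(b)$ and $\Sym(3)$ respectively. Their common kernel $G$ is a transitive normal subgroup of $\Gamma$.

Each $\chi_i$ is trivial on $\Gamma_c$ for some $r$-colouring $c$. For $\chi_1$, give the $j$th point of each small block colour $j$. For $\chi_2$, give the $j$th small block of each large block the $j$th of the $b$ multisets of size $r$ formed from $r$ colours. For $\chi_3$, use the first colour a different number of times in each large block. A permutation preserving all $G$-orbits on $r$-colourings preserves both block systems, so it lies in $\Gamma_cG$ for every $r$-colouring $c$. Hence it lies in $G$, and $G$ is closed over $r$ colours.

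Suppose that $G=\Aut(c^G)$ for a $(2r-1)$-colouring $c$. As $G$ is normal in $\Gamma$, we have $\Gamma_c\leq\Aut(c^G)=G$. An involution exchanging two children of a vertex in the tree of blocks, and fixing all other points, is not in $G$. So each small block has $r$ distinct colours, and the $b$ small blocks in a large block have distinct sets of colours. Each large block therefore shows every $r$-set of colours exactly once. But then an involution exchanging two large blocks preserves $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:lower}$\textup{(ii)}]
Let $T=\Sym(2)\wr\Sym(3)$ act on three pairs of points. Let $\chi_1$ be the sign on the six points and $\chi_2$ the sign on the three pairs. Fix a set $Y_1$ meeting each pair once, and a set $Y_0$ meeting the pairs in $0$, $1$ and $2$ points. Then $\chi_1$ is trivial on $T_{Y_1}$, and $\chi_2$ is trivial on $T_{Y_0}$. However, $\chi_1\chi_2$ is non-trivial on $T_Y$ for every subset $Y$. Indeed, $T_Y$ contains a transposition unless $Y$ meets each pair once, and in that case it contains an involution exchanging two pairs and fixing the other two points.

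Let $V=\mathbb F_2^d$, and let $T\wr V=Q\rtimes V$ act on $2^d$ copies of the six points, where $Q=\prod_{x\in V}T$. Let $\mathcal F$ be the space of polynomial functions $V\to\mathbb F_2$ of degree at most $\lfloor d/2\rfloor$. The characters
\[
\psi_{f,\varepsilon}(g)=\prod_{x\in V}\chi_1(g_x)^{f(x)}\chi_2(g_x)^{f(x)+\varepsilon}\qquad(f\in\mathcal F,\ \varepsilon\in\mathbb F_2)
\]
of $Q$ form a $V$-invariant group $\Psi$, generated by the $\psi_{f,1}$. Let $D$ be their common kernel, and put $G=DV$. This group is transitive, because $\ker\chi_1\cap\ker\chi_2$ is transitive on the six points.

By~\cite{Imrich}, some graph on $V$ has the regular group $V$ as its full automorphism group. For $f\in\mathcal F$, let $E_f$ be the set meeting copy $x$ in $Y_{f(x)}$ for each $x\in V$. Take as edges the pairs, the copies, the unions of two adjacent copies, and the $G$-translates of the sets $E_f$. The four kinds of edges have different sizes, so the automorphism group of this hypergraph lies between $G$ and $QV$. An automorphism in $Q$ maps $E_f$ into $E_f^D$, since the numbers of points in the pairs determine $f$. So it lies in $Q_{E_f}D\leq\ker\psi_{f,1}$ for every $f$. Hence the automorphism group is $G$.

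Now let $G$ be the automorphism group of a hypergraph whose edge orbits have representatives $Z_1,\dots,Z_t$. No $\psi_{f,0}$ with $f\neq0$ is trivial on $Q_{Z_i}$. So at most one non-trivial member of $\Psi$ is trivial on $Q_{Z_i}$. Let $\Psi_0$ be generated by these at most $t$ characters and their $V$-translates, and let $D_0$ be its common kernel. Then $D\leq D_0\leq Q_{Z_i}D$ for every $i$. So the group $D_0V$ preserves every edge orbit, and therefore $\Psi_0=\Psi$. The map sending $\psi_{f,\varepsilon}$ to the part of $f$ of degree $\lfloor d/2\rfloor$ is constant on $V$-orbits, and is a homomorphism onto a space of dimension $\binom d{\lfloor d/2\rfloor}$. Thus $t\geq\binom d{\lfloor d/2\rfloor}$.
\end{proof}

\section{Concluding remarks}\label{theend}

It remains to make the family $\mathcal L$ visible and to fix the maximal cells.

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
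By Lemma~\ref{easy}, only the last assertion is left. Assume that $s(G)\leq r$, and use the notation of Section~\ref{perfect}.

Choose one member from each $G$-orbit of maximal members of $\mathcal L$. Whenever $Z$ has been chosen, choose one member from each $G_Z$-orbit of maximal members properly contained in $Z$. This selects exactly one member of each $G$-orbit on $\mathcal L$, and every member containing a chosen one is chosen. In particular, each orbit $O$ of $G$ on $\Omega$ contains one chosen singleton $\{x_O\}$. If a chosen $Z$ meets $O$, then some translate of $Z$ contains $x_O$ and is therefore chosen; so $x_O\in Z$. The distinct sets among $O$ and the $Z\cap O$, for $x_O\in Z\in\mathcal L$, form a chain of blocks in $O$. Let $c_0$ be the $3$-colouring of $\Omega$ formed by the parity colourings of these chains.

Let $\Sigma$ be the partition of $\Omega$ into maximal cells. Let $z$ be given by Proposition~\ref{prop:fix} for $L=G$ and $F_B=G[B]$. By Proposition~\ref{prop:count}, $z$ induces a $2^{50}r$-colouring $c_1$ of $\Omega$, which is perfect on every cell. Put $c=(c_0,c_1)$, $K=\Aut(c^G)$ and $H=K_c$. Then $c$ uses at most $2^{52}r$ colours and $K=HG$.

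By Lemma~\ref{parity}, $H$ fixes each set $Z\cap O$ above. So it fixes each chosen $Z$, and Lemma~\ref{factor} gives $K\leq W$.

We show by induction on $|B|$ that $K^B=G^B$ for every cell $B$. We may assume that $B$ is chosen, so that $K_B=HG_B$. Then $K^B$ is admissible, and the restriction of $c_1$ to $B$ has the same orbit under $K^B$ as under $G^B$. As this restriction is perfect, $K^B=G^B$.

By Lemma~\ref{framed}, the elements of $H$ are framed and preserve $z$. By Proposition~\ref{prop:fix}, they fix every member of $\Sigma$. Hence $H\leq\prod_{B\in\Sigma}G[B]\leq G$, and $K=G$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Part (i) is the case $r=2$ of Theorem~\ref{thrm:main}. In (ii) every grid has width at most $d$, and the constant colourings of a column show that $s(G)\leq d$.

For (iii), take $c:\Omega\to\{1,\dots,2^{52}r\}$ with $\Aut(c^G)=G$. Let $Y\subseteq\Omega\times\{1,\dots,q\}$ meet the fibre over each $\omega$ in $2c(\omega)$ points. Let $K$ be the automorphism group of the orbit of $Y$ under $\Sym(q)\wr G$. Call two points equivalent if they are equal or their transposition lies in $K$. The equivalence classes are unions of fibres, and $K$ permutes them. If a class contained two fibres, a transposition would map $Y$ to an edge meeting some fibre in an odd number of points, which is impossible. So $K$ permutes the fibres and induces a subgroup of $\Aut(c^G)$ on them. Thus $K=\Sym(q)\wr G$.
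\end{proof}

The best constant in Theorem~\ref{thrm:main} lies between $2$ and $2^{52}$. We do not know whether it is $2$. In particular, we do not know whether the automorphism group of every hypergraph is the symmetry group of a single orbit of $4$-colourings.

\end{document}
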